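\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\la}{\lambda}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}

\title[Hyper-para-Hermitian manifolds without complete null geodesics]{Closed hyper-para-Hermitian four-manifolds\\ without complete null geodesics}
\author{Claude}
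\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the closed hyper-para-Hermitian four-manifolds on which no null geodesic is complete, a $C^1$-open condition. They are finitely covered by Hopf surfaces with a real linear contraction. The two-component extension of the general heavenly equation reduces on them to the general heavenly equation itself, and the structure has an explicit algebraic normal form. The list includes, on a single Hopf surface, families of arbitrarily large dimension with restricted holonomy $SL(2,\R)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A hyper-para-Hermitian structure on a 4-manifold $M$ consists of a neutral metric $g$ and skew-adjoint integrable endomorphisms $I,J,K$ of $TM$ with $I^2=K^2=1$ and $IK=-KI=J$. Their fundamental 2-forms have a common Lee form $\theta$, and the structure is hyper-para-K\"ahler when $\theta=0$. An isomorphism is a diffeomorphism preserving $I,J,K$. Kry\'nski and Sergyeyev \cite{KS} showed that these structures are governed locally by a two-component integrable system, which in the hyper-para-K\"ahler case reduces to Schief's general heavenly equation.

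We ask which solutions live on closed manifolds. In definite signature Boyer \cite{B} proved that the Lee form is always closed, and that only tori, K3 surfaces and Hopf surfaces occur. In neutral signature Kamada \cite{Ka} proved that a closed hyper-para-K\"ahler surface is a torus or a primary Kodaira surface. Davidov, Grantcharov, Mushkarov and Yotov \cite{DGMY} found closed examples with $d\theta\neq0$, as well as families depending on free functions. They left K3 surfaces undecided and conjectured that Inoue surfaces of type $S^0$ do not occur.

The equations are ultrahyperbolic, so compactness alone does not give the rigidity of the definite case. We show that rigidity returns when every null geodesic is incomplete. No symmetry, analyticity or curvature condition is assumed.

The models are spaces of pairs $(z,w)$ of real polynomials in $\la$. Their fundamental forms are the coefficients of
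\begin{equation}\label{omega}
\Omega(\la)=dz(\la)\wedge dw(\la).
\end{equation}
The flat model $\R^4$ consists of all pairs of degree at most one, and $GL(2,\R)$ acts on it linearly in $(z,w)$. For the other models, let $V_k$ be the space of real polynomials of degree at most $k$, with $V_k=0$ for $k<0$. Fix integers $n\ge2$ and $d\ge1$, put $N=(n+1)d-4$, and choose a linear functional $L$ on $V_N$. Define
\begin{equation}\label{model}
C(\la)=\sum_{k=0}^N \frac{L(t^k)}{\la^{k+1}},\qquad
\YY=\bigl\{(z,w):\ z\in V_d,\ \ w-Cz^n=O(\la^{2-d})\text{ as }\la\to\infty\bigr\}.
\end{equation}
This algebraic set is invariant under $\delta_a(z,w)=(az,a^nw)$, $a>0$. Call a point of $\YY$ \emph{regular} if the form
\[
Q_z(e,e')=L(z^{n-1}ee'),\qquad e,e'\in V_{d-2},
\]
is nondegenerate. The regular points form a hyper-para-K\"ahler 4-manifold (Lemma~\ref{lem:model}). Our main result is that these models exhaust all possibilities.

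\begin{theorem}\label{main}
Let $M$ be a closed connected smooth hyper-para-Hermitian 4-manifold. Every null geodesic of $M$ is incomplete if and only if a finite cover of $M$ is isomorphic to one of the following:
\begin{itemize}
\item[(A)] $(\R^4\setminus0)/\langle A\rangle$, where $A\in GL^+(2,\R)$ has both eigenvalues in the open unit disc;
\item[(B)] $\YY'/\langle\delta_a\rangle$, where $0<a<1$ and $\YY'$ is a connected component of $\YY\setminus0$ consisting of regular points, for some $n$, $d$ and $L$.
\end{itemize}
The underlying complex surface of this cover is the Hopf surface with contraction $A$ or $\operatorname{diag}(a,a^n)$, respectively.
\end{theorem}

\begin{corollary}\label{cor}
If a closed hyper-para-Hermitian 4-manifold has no complete null geodesic, then $d\theta=0$. By \cite[Theorem 2]{KS} it is therefore given locally by the general heavenly equation. Every hyper-para-Hermitian structure that is $C^1$-close to it is again of the form described in Theorem~\ref{main}.
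\end{corollary}

The second theorem shows that case (B) is large.

\begin{theorem}\label{examples}
Let $n\ge3$ be odd, let $d\ge3$, and let $L$ be positive on all nonzero squares in $V_N$. Then $\YY\setminus0$ is connected, consists of regular points, and has holonomy group $SL(2,\R)$. For fixed $n$ and $a$, the isomorphism class of $(\YY\setminus0)/\langle\delta_a\rangle$ determines $d$, and it determines $L$ up to a factor.

Thus, for every $d\ge3$, the Hopf surface with contraction $\operatorname{diag}(a,a^n)$ carries a family of dimension $(n+1)d-4$ of pairwise non-isomorphic hyper-para-Hermitian structures.
\end{theorem}

Locally, \eqref{model} is an instance of the generalized Legendre transform \cite{LR,IR}, in the twistor form given by Dunajski and Mason \cite{DM}. For $d=1$ one gets pp-waves, and compact quotients of such a wave appear in the work of Frances \cite{F}. What is new here is the classification, together with the compact examples of Theorem~\ref{examples}.

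Our results do not settle the questions of \cite{DGMY} in full. They show that a structure on a K3 or Inoue surface must have a complete null geodesic. We also leave open the algebraic question of which indefinite functionals $L$ give a regular component.

Section~\ref{sec:wave} proves that the wave operator has a finite-dimensional kernel and deduces that $M$ is a Hopf surface. Such finiteness forces the solutions of the Lax pair to be rational in the spectral parameter, much as ellipticity does for harmonic tori \cite{H,PS}. Section~\ref{sec:hopf} removes their poles at real values of the parameter and proves Theorem~\ref{main}. Section~\ref{sec:examples} proves Theorem~\ref{examples}.

\section{Null geodesics and the wave equation}\label{sec:wave}

We use the Kronecker web of the structure \cite{K,KS}. Locally it is a family of involutive isotropic distributions
\[
\DD_\la=\spn\{X_0+\la Y_0,\ X_1+\la Y_1\},\qquad \la\in\CP,
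\]
where $(X_0,X_1,Y_0,Y_1)$ is a real frame and $g^{-1}$ is proportional to $X_0Y_1-X_1Y_0$. Each $\DD_\la$ is parallel for the torsion-free Obata connection $\nabla$. It is the kernel of a global 2-form $\Omega(\la)$, quadratic in $\la$ with real coefficients, and
\begin{equation}\label{lee}
d\Omega(\la)=\theta\wedge\Omega(\la),\qquad d\theta\wedge\Omega(\la)=0.
\end{equation}
For $t\in\RP$ the distribution $\DD_t$ defines a real foliation $\FF_t$. For non-real $\la$ it is the $(0,1)$-bundle of a complex surface $M_\la$. These surfaces form a holomorphic family, and $c_1(M_\la)=0$.

\begin{definition}
A \emph{$\la$-integral} is a function $f$ with $df\wedge\Omega(\la)=0$, that is, a solution of the Lax pair for the value $\la$.
\end{definition}

\begin{lemma}\label{lem:wave}
If a 1-form $\eta$ annihilates $\DD_\la$ and $d\eta\wedge\Omega(\mu)=0$ for all $\mu$, then $\tr_g\nabla\eta=0$. In particular, every $\la$-integral is annihilated by the operator $P=\tr_g\nabla d$, which does not depend on $\la$.
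\end{lemma}
\begin{proof}
After a complex change of the frame we may assume $\la=0$. Since $\DD_0$ is parallel, $(\nabla\eta)(\cdot,X_j)=0$. The trace is therefore a multiple of $d\eta(X_0,Y_1)+d\eta(Y_0,X_1)$. This is the coefficient of $\mu$ in $d\eta(X_0+\mu Y_0,X_1+\mu Y_1)=0$.
\end{proof}

From now on $M$ is closed and connected. We fix an auxiliary Riemannian norm $|\cdot|$ and lift it to all covers. Let $p(\xi)=g^{-1}(\xi,\xi)$. Null geodesics are the projections of the \emph{bicharacteristics}, the orbits of the Hamiltonian field $H_p$ in $\{p=0,\ \xi\neq0\}$. We shall use repeatedly that the graph of a real closed 1-form annihilating $\DD_t$ is invariant under $H_p$, and that the corresponding geodesics lie in leaves of $\FF_t$. Let $\varphi_s$ be the flow of $H=H_p/|\xi|$. It is complete and commutes with dilations of the fibres.

The argument for the next lemma is familiar from quasi-Anosov dynamics \cite{Ma}.

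\begin{lemma}\label{lem:dyn}
The following conditions are equivalent, and they are $C^1$-open in $g$.
\begin{itemize}
\item[(i)] Every null geodesic is incomplete.
\item[(ii)] The function $|\xi|$ is unbounded on every bicharacteristic.
\item[(iii)] There is $S>0$ such that $\max(|\varphi_S\xi|,|\varphi_{-S}\xi|)>2|\xi|$ for all null $\xi\ne0$.
\end{itemize}
If they hold, every bicharacteristic satisfies, in at least one time direction,
\begin{equation}\label{growth}
|\varphi_{s'}\xi|\ge c\,2^{(s'-s)/S}|\varphi_s\xi|,\qquad s'\ge s\ge0,
\end{equation}
with a constant $c>0$.
\end{lemma}
\begin{proof}
A bounded bicharacteristic is complete, so (i) implies (ii).

Assume (ii). By compactness there is $T$ such that the norm of every null covector doubles at some time in $[-T,T]$. The maximum of $|\varphi_s\xi|$ on $[-S,S]$ is then at least $2^{\lfloor S/T\rfloor}|\xi|$, and it is attained within distance $T$ of an endpoint. This gives (iii) for large $S$.

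Assume (iii), and say $|\varphi_S\xi|>2|\xi|$. Applying (iii) successively to $\varphi_{kS}\xi$ gives $|\varphi_{(k+1)S}\xi|>2|\varphi_{kS}\xi|$ for all $k\ge0$, and \eqref{growth} follows. The affine length $\int_0^\infty ds/|\varphi_s\xi|$ is then finite, which is (i). Condition (iii) is evidently open.
\end{proof}

Until the proof of Theorem~\ref{main} we assume these conditions. The following estimate is a global version of the high-regularity estimate at radial points, cf.\ \cite{V}.

\begin{lemma}\label{lem:estimate}
Let $P'$ be a scalar second-order differential operator on $M$ with the same principal symbol as $P$. For every sufficiently large integer $s$,
\begin{equation}\label{est}
\|u\|_{H^s}\le C_s\bigl(\|P'u\|_{H^{s-1}}+\|u\|_{L^2}\bigr),\qquad u\in C^\infty(M).
\end{equation}
The threshold for $s$ is uniform over operators with bounded first-order coefficients. In particular, $\ker P'\cap C^\infty(M)$ is finite-dimensional.
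\end{lemma}
\begin{proof}
The function $e(\xi)=\int_0^S(|\varphi_\sigma\xi|-|\varphi_{-\sigma}\xi|)\,d\sigma$ is homogeneous of degree one. On the null cone
\[
He=|\varphi_S\xi|+|\varphi_{-S}\xi|-2|\xi|>0.
\]
For small $\epsilon>0$ the functions $e_\pm=e\pm\epsilon|\xi|$ satisfy $He_\pm\ge c|\xi|$ there, and they have no common zero. Put $k=2s-1$ and $b=e_+^k+e_-^k$. With $m=e_+^{k-1}+e_-^{k-1}>0$ we have, on the null cone,
\[
H_pb\ge ck|\xi|^2m,\qquad |b|\le C|\xi|\,m,
\]
where $c$ and $C$ do not depend on $k$.

Let $B$ be a self-adjoint pseudodifferential operator with principal symbol $b$. Up to sign, $i(BP'-P'^*B)$ has principal symbol $H_pb+p_1b$, where $p_1$ is a real first-order symbol depending only on $P'$. For large $k$ this is positive on the null cone. Adding a large multiple of $p^2|\xi|^{2s-4}$ makes it positive everywhere. G\aa rding's inequality gives
\[
\|u\|_{H^s}^2\le C\bigl(\|P'u\|_{H^{s-1}}\|u\|_{H^s}+\|P'u\|^2_{H^{s-2}}+\|u\|_{L^2}^2\bigr),
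\]
and \eqref{est} follows. The last assertion follows from Rellich's lemma.
\end{proof}

Consequently the solutions of $Pf=0$ on the universal cover $\tM$ that transform by a given character form a finite-dimensional space. We only need characters that are exponentials of classes in $H^1(M,\C)$, and for these the equation is conjugate to one of the form $P'u=0$ on $M$.

\begin{proposition}\label{prop:hopf}
The Lee form is closed, and $M_\la$ is a Hopf surface for every non-real $\la$.
\end{proposition}
\begin{proof}
Let $W$ be the space of closed complex 1-forms $\psi$ with $\tr_g\nabla\psi=0$. It is finite-dimensional by Lemma~\ref{lem:estimate}. By Lemma~\ref{lem:wave} it contains every closed form annihilating some $\DD_\la$. Consider on $W$ the family of linear maps $\psi\mapsto\psi\wedge\Omega(\la)$.

For $\la\in\RP$ the map is injective, because the graph of a nonzero real element of its kernel would contain a bounded bicharacteristic. Hence it is injective for some non-real $\la$, where its kernel is the space of holomorphic 1-forms. On a compact complex surface $h^{1,0}=\lfloor b_1/2\rfloor$ \cite[Ch.~IV]{BHPV}. Thus $b_1(M)\le1$, and the map is injective for all $\la\in\CP$.

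For non-real $\la$ the form $\theta^{0,1}$ is $\bar\partial$-closed by \eqref{lee}. The map $H^1(M,\C)\to H^1(M_\la,\OO)$ is onto \cite[Ch.~IV]{BHPV}, so there is a closed form $\psi(\la)$ with
\[
(\theta-\psi(\la))\wedge\Omega(\la)=0.
\]
By Lemma~\ref{lem:wave}, all the forms $\psi(\la)$ lie in one affine space over $W$. The linear part of this system is injective at every point of $\CP$. So $\psi(\la)$ extends holomorphically to $\CP$ and is constant. Then $\theta-\psi$ annihilates every $\DD_\la$, and $\theta=\psi$ is closed.

The same reasoning applies to every finite cover of $M$. A compact complex surface with $c_1=0$ is a Hopf or Inoue surface, or is finitely covered by a torus, a K3 surface, a primary Kodaira surface or an elliptic bundle over a curve of genus at least two. See \cite{W,T} and \cite[Section 4]{DGMY}. The bound $b_1\le1$ excludes tori, Kodaira surfaces and elliptic bundles. On a K3 surface $\theta$ would be exact, which contradicts Kamada's theorem. The fundamental group distinguishes Hopf surfaces from Inoue surfaces, so it remains to exclude the case where every $M_\la$ is an Inoue surface.

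By \cite{I}, an Inoue surface is a quotient of $\{\operatorname{Im}\zeta>0\}\times\C$, and the deck group acts on $\zeta$ by real affine maps. After a rescaling of $\zeta$ their coefficients are algebraic numbers. So one affine representation of $\pi_1(M)$ occurs for infinitely many $\la$ in the upper half-plane.

For these $\la$, the function $\zeta$ is the only equivariant holomorphic function. Indeed, the subgroup that acts on $\zeta$ by translations is cocompact on the level sets of $\operatorname{Im}\zeta$, and its translations are dense in $\R$. The difference of two equivariant functions is invariant under this subgroup. It is therefore constant, and equivariance under a dilation makes it zero.

The equivariant solutions of $P\zeta=0$ form a finite-dimensional affine space. In it, the linear system $d\zeta\wedge\Omega(\la)=0$ is uniquely solvable for infinitely many $\la$. It thus has a rational solution $\zeta(\la)$ with real coefficients, and $\operatorname{Im}\zeta(\la_0)>0$ for some $\la_0$ in the upper half-plane.

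The ratio $\operatorname{Im}\zeta(\la)/\operatorname{Im}\zeta(\la_0)$ is a function on $M$, so its positivity is an open condition on $\la$. It is also a closed condition, by the open mapping theorem. Hence $\operatorname{Im}\zeta(\la)>0$ on the whole upper half-plane away from the poles. At a real point $t$ that is not a pole, Hopf's boundary lemma gives $\zeta'(t)>0$ on $\tM$, where the prime denotes $\partial_\la$.

By equivariance, $|d\zeta(t)|\le C\zeta'(t)$. Differentiating $p(d\zeta(\la))=0$ gives $g^{-1}(d\zeta(t),d\zeta'(t))=0$. So $\zeta'(t)$ is constant along the bicharacteristics on the graph of $d\zeta(t)$. These are bounded, which contradicts Lemma~\ref{lem:dyn}.
\end{proof}

\section{Hyper-para-Hermitian structures on Hopf surfaces}\label{sec:hopf}

After passing to a finite cover, $\pi_1(M)$ is generated by an element $\gamma$ of infinite order. By Kodaira \cite{Ko}, for each non-real $\la$ there are holomorphic coordinates $(z,w)\colon\tM\to\C^2\setminus0$ in which $\gamma^{\pm1}$ is a contraction of the form
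\begin{equation}\label{PD}
(z,w)\mapsto(\alpha_1z,\ \alpha_2w+cz^n),\qquad 0<|\alpha_2|\le|\alpha_1|<1,\quad c(\alpha_2-\alpha_1^n)=0.
\end{equation}
By Wehler's description of the versal deformation \cite{We}, the coordinates can be chosen locally holomorphic in $\la$. In them the contraction is triangular as in \eqref{PD}, with unconstrained holomorphic coefficients, near a point where $\alpha_2=\alpha_1^n$ with $n\ge2$. It is linear near any other point.

On $\tM$ we multiply $\Omega$ by a positive function $\rho$ so that it becomes closed, and keep the notation $\Omega$. Then $\rho\circ\gamma=\kappa\rho$ and $\gamma^*\Omega=\kappa\Omega$ for a constant $\kappa>0$. By Hartogs' theorem, $\Omega(\la)/(dz\wedge dw)$ extends to a nowhere vanishing function on $\C^2$. Since $\gamma$ multiplies this function by a constant, it is constant. So we may choose $\gamma$ with $\kappa<1$, and then $\gamma$ is the contraction for every $\la$, with $\alpha_1\alpha_2=\kappa$.

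\begin{lemma}\label{lem:const}
The eigenvalues $\alpha_1,\alpha_2$ are constant on the upper half-plane.
\end{lemma}
\begin{proof}
Write a function satisfying $f\circ\gamma=\chi f$ as $f=\rho^\tau u$, where $\chi=\kappa^\tau$ and $u$ is a function on $M$. Let $\chi$ range over the annulus $\mathcal A=\{\kappa<|\chi|<2\}$, with $\tau$ in a bounded set. Fix a large $s$, and let $\mathcal X$ be the completion of $C^\infty(M)$ in the norm $\|u\|_{H^s}+\|Pu\|_{H^{s-1}}$. The maps
\[
u\mapsto\bigl(\rho^{-\tau}Pf,\ \rho^{-\tau-1}df\wedge\Omega(\la)\bigr)
\]
from $\mathcal X$ to $H^{s-1}$ depend holomorphically on $(\la,\tau)$. By \eqref{est} they have finite-dimensional kernel and closed range. A finite-dimensional reduction shows that the set $\Sigma\subset\CP\times\mathcal A$ where the kernel is nonzero is analytic.

If the eigenvalues are not constant, $\Sigma$ contains the graph of a nonconstant local holomorphic function $\chi=\alpha(\la)$. Let $\Sigma'$ be an irreducible component containing this graph. Its projection to $\mathcal A$ is proper, hence onto by Remmert's theorem. A nonzero holomorphic function on $\C^2\setminus0$ can only have a multiplier with $|\chi|\le1$. So $\la$ is real on the nonempty open set $\Sigma'\cap\{|\chi|>1\}$. It is then constant on $\Sigma'$, a contradiction.
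\end{proof}

Replace $\gamma$ by a power, so that a relation $\alpha_2^m=\alpha_1^{mn}$ with $m\ge1$ and $n\ge2$ implies $\alpha_2=\alpha_1^n$. We speak of the \emph{resonant case} if there is such a relation, and of the \emph{linear case} otherwise.

\begin{definition}
A \emph{normal pair} is a holomorphic family $q(\la)=(z(\la),w(\la))$ of $\la$-integrals on $\tM$ with two properties. First, $dz\wedge dw$ is a nonzero constant multiple of $\Omega(\la)$ for each $\la$. Second, $q\circ\gamma=\Gamma_\la\circ q$, where $\Gamma_\la$ is linear with eigenvalues $\alpha_1,\alpha_2$ in the linear case and has the form \eqref{PD} in the resonant case.
\end{definition}

Let $\mathcal S$ be the finite-dimensional space of solutions of $Pf=0$ on $\tM$ annihilated by $(\gamma^*-\alpha_1)^2(\gamma^*-\alpha_2)^2$. For $\la$ in the upper half-plane, Taylor expansion at the origin of $\C^2$ shows that the $\la$-integrals in $\mathcal S$ are spanned by $z,w$ in the linear case and by $z,z^n,w$ in the resonant case. They form the kernel of a family of linear maps that is polynomial in $\la$. Hence there is a pair $q(\la)$, \emph{rational} in $\la$, which is normal outside a finite set.

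For generic $\la$ in the lower half-plane, $q(\la)$ extends over the origin with nonzero Jacobian. So the contraction of $M_\la$ also has eigenvalues $\alpha_1,\alpha_2$. Since $M_\la$ is conjugate to $M_{\bar\la}$, the set $\{\alpha_1,\alpha_2\}$ is invariant under conjugation. We may therefore take $q$ with real coefficients and with $dz\wedge dw=\Omega(\la)$.

The main point is that the real poles of $q$ can be removed.

\begin{proposition}\label{prop:real}
There is a normal pair in a neighbourhood of every point of $\RP$.
\end{proposition}
\begin{proof}
After a real M\"obius transformation the point is $\la=0$. We use an elementary fact.
\begin{itemize}
\item[$(*)$] Let $h$ be a smooth contraction of a disc with fixed point $x$. Let $\phi$ be a smooth vector-valued function with $\phi\circ h=G\phi$, where $G$ is an invertible matrix. If $\phi$ vanishes to infinite order at $x$, then $\phi=0$. Otherwise its lowest Taylor term satisfies the same equation with $Dh(x)$ in place of $h$.
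\end{itemize}
The first assertion follows from $\phi=G^{-k}\phi\circ h^k$ as $k\to\infty$.

\smallskip
\emph{Step 1: $\FF_0$ has a loop with contracting holonomy.}
Take a nonzero rational family of $\la$-integrals with multiplier $\alpha_1$. Its leading Laurent coefficient at $0$ is a nonconstant $0$-integral $f$ with $f\circ\gamma=\alpha_1f$. Since $|\alpha_1|\ge\kappa^{1/2}$, we have $|df|\le C\max(1,\rho^{1/2})$. Follow a bicharacteristic on the graph of $\operatorname{Re}df$ or $\operatorname{Im}df$ in the direction where \eqref{growth} holds. Eventually $\rho/|\xi|\ge c|\xi|$, so $\rho/|\xi|$ also grows exponentially.

The functions $r_1=H\log|\xi|$ and $r_2=H\log(\rho/|\xi|)$ descend to the unit conormal bundle of $\FF_0$ over $M$, which is compact. Take a limit of time averages along our orbit, and then an ergodic component. This gives an ergodic measure $\nu$ on the $\omega$-limit set with $\int r_2\,d\nu>0$. By \eqref{growth}, also $\int r_1\,d\nu>0$.

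The linear holonomy of $\FF_0$ along a geodesic preserves $\xi$ and the closed form $\Omega(0)$, whose norm is comparable to $\rho$. It is therefore triangular with respect to $\ker\xi$, and its Lyapunov exponents are $-\int r_1\,d\nu$ and $-\int r_2\,d\nu$. Both are negative. By the stable manifold theorem \cite{R}, along $\nu$-almost every forward orbit the holonomy is defined on a fixed transversal disc, and its derivative tends to zero uniformly on that disc. At a sufficiently close return it maps the disc into itself as a contraction.

\smallskip
\emph{Step 2: removing the pole on a transversal.}
Lift the disc to $\Delta\subset\tM$. The holonomy of $\FF_t$ along the same loop is a contraction $h_t$ of $\Delta$, smooth in small real $t$, with fixed point $x_t$. For some integer $m$,
\begin{equation}\label{conj}
q(t)\circ h_t=\Gamma_t^m\circ q(t)\quad\text{on }\Delta,\qquad t\ne0.
\end{equation}
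Since $q(t)|_\Delta$ is a local diffeomorphism, $m>0$ and $q(t)(x_t)=0$. The eigenvalues of $Dh_t(x_t)$ are $\alpha_1^m,\alpha_2^m$, also for $t=0$ by continuity. For the rest of the proof we replace $\gamma$ by $\gamma^m$.

Let $B(t)$ be the derivative of $q(t)|_\Delta$ at $x_t$. It is a power of $t$ times a smooth matrix, and $\det B(t)$ is smooth and nonzero.

In the linear case, multiply $q$ by a sufficiently long truncation of the Laurent expansion of $B^{-1}$. Then $B(t)\to1$, and $\Gamma_t=B\,Dh_t\,B^{-1}$ is regular at $0$. Suppose $q|_\Delta$ has a pole, with leading coefficient $\phi$. Then $\phi\circ h_0=\Gamma_0\phi$ and $d\phi(x_0)=0$. No monomial in $\alpha_1,\alpha_2$ of degree other than one equals $\alpha_1$ or $\alpha_2$. So $(*)$ gives $\phi=0$, and $q|_\Delta$ is regular.

In the resonant case $B$ is diagonal in a smooth eigenframe of $Dh_t(x_t)$. Multiply $z$ and $w$ by opposite powers of $\la$, so that $B(0)$ exists and is invertible. As before, $z|_\Delta$ is regular. Suppose that the larger of the pole orders of $w|_\Delta$ and of the coefficient $c$ in $\Gamma$ is $k>0$. Their coefficients $\phi$ and $c_0$ at $\la^{-k}$ satisfy
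\[
\phi\circ h_0=\alpha_2\phi+c_0z(0)^n,\qquad d\phi(x_0)=0.
\]
The Taylor terms of $\phi$ of degree less than $n$ vanish. In degree $n$, the resonant monomial gives $c_0=0$. Then $(*)$ shows that $\phi=bz(0)^n$ for a constant $b$. Replacing $w$ by $w-b\la^{-k}z^n$ lowers $k$ and changes neither $B$ nor $c$. After finitely many steps $q|_\Delta$ and $\Gamma$ are regular.

In both cases $dz\wedge dw/\Omega(\la)$ remains regular and nonzero at $0$.

\smallskip
\emph{Step 3: removing the pole everywhere.}
Let $U\subset\tM$ be the interior of the set where all polar coefficients of $q$ vanish. On any open set, the leading polar coefficient is a $0$-integral. So if $q$ is regular on a transversal disc, it is regular on the union of the leaves of $\FF_0$ through that disc. Thus $U$ is a nonempty $\gamma$-invariant union of leaves. We show that it is closed.

Let $q_0=(z_0,w_0)$ be the constant Laurent coefficient of $q$. It is smooth on all of $\tM$. By continuity, at the points of $\overline U$ it is a submersion with kernel $\DD_0$, the form $dq_0$ is invariant under holonomy, and $q_0\circ\gamma=\Gamma_0\circ q_0$. In particular $|dq_0|$ is bounded on $\overline U\cap\{\rho\le R\}$ for every $R$. Applying Lemma~\ref{lem:dyn} to the graph of $dz_0$, we see that $\rho$ is unbounded on every leaf in $\overline U$.

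Let $x\in\overline U$. Choose points $x_j$ on its leaf and integers $k_j\to+\infty$ such that $\gamma^{k_j}x_j$ converges to a point $y$. Then $q_0(y)=\lim\Gamma_0^{k_j}q_0(x)=0$. The set $\overline U\cap q_0^{-1}(0)$ is a closed embedded surface made of leaves, and its quotient by $\gamma$ is compact. Since $\rho$ is unbounded on the leaf through $y$, this leaf is preserved by some $\gamma^l$ with $l>0$.

The corresponding holonomy has linear part conjugate to $D\Gamma_0^l(0)$, so it contracts a small transversal disc at $y$. Relation \eqref{conj} holds on this disc with $l$ in place of $m$. All polar coefficients of $q$ vanish to infinite order at $y$, because $y\in\overline U$. By $(*)$ they vanish on the disc; in the resonant case we apply $(*)$ first to $z$ and then to $w$. Hence $y\in U$. It follows that $\gamma^{k_j}x_j\in U$ for large $j$, and so $x\in U$.

Therefore $U=\tM$. Since $q_0$ is a submersion, the map $\Gamma_\la$ belonging to the original generator is regular at $0$ as well.
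\end{proof}

Next we record the local geometry of the models, cf.\ \cite{DM}. For a point $(z,w)\in\YY$, let $\NN$ be the rank two bundle over $\CP$ with fibre coordinates $(e,f)$ over $\C$ and
\[
\bigl(\la^{-d}e,\ \la^{d-2}(f-nCz^{n-1}e)\bigr)
\]
near infinity. It has degree two.

\begin{lemma}\label{lem:model}
A point of $\YY$ is regular if and only if $\NN\cong\OO(1)^2$. The regular points form a 4-manifold on which \eqref{omega} defines a hyper-para-K\"ahler structure.
\end{lemma}
\begin{proof}
For a polynomial $F$, the coefficient of $\la^{-j-1}$ in $CF$ is $L(t^jF)$ whenever $j\ge0$ and $j+\deg F\le N$. Hence $H^0(\NN(-2))$ is the complexified kernel of $Q_z$. This proves the first claim.

For $d\le2$ the set $\YY$ is a copy of $\R^4$. For $d\ge3$, the polynomial $w$ is the polynomial part of $Cz^n$, and $\YY$ is cut out in $V_d$ by
\begin{equation}\label{constraints}
L(t^jz^n)=0,\qquad 0\le j\le d-4.
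\end{equation}
The differentials of these equations are independent where $Q_z$ is nondegenerate. In all cases the tangent space at a regular point is the space of real sections of $\NN\cong\OO(1)^2$. The form $\Omega(\la)$ is the determinant of the values of two sections at $\la$. So it is quadratic in $\la$, closed, and pointwise equivalent to the flat model.
\end{proof}

\noindent
{\em Proof of Theorem \ref{main}.}
Suppose that every null geodesic is incomplete. We now have normal pairs near every point of $\CP$.

In the linear case their components span a rank two subbundle $\KK$ of $\CP\times\mathcal S$. For a fixed $x\in\tM$, the map $f\mapsto df(x)$ identifies $\KK_\la$ with the annihilator of $\DD_\la$. So $\KK\cong\OO(-1)^2$, and $\KK$ has a real frame $z,w$ of degree one in $\la$. The generator $\gamma$ acts on this frame by a constant real matrix $A$ of determinant $\kappa$. Since $(z(i),w(i))$ is a diffeomorphism onto $\C^2\setminus0$, we are in case (A).

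In the resonant case we obtain subbundles $\KK_1=\spn\{z\}$ and $\KK_2=\spn\{z^n,w\}$. Write $\KK_1\cong\OO(-d)$, and let $z(\la)$ be a real polynomial generator of degree $d$. Here $d\ge1$, since a nonconstant function is not a $\la$-integral for all $\la$. Complete $z^n$ to a real polynomial frame $z^n,w$ of $\KK_2$ over $\C$. The polynomial $dz\wedge dw/\Omega(\la)$ has no zeros, so we may assume that \eqref{omega} holds.

Near infinity choose a normal pair $(\la^{-d}z,w_\infty)$ with area form $\la^{-2}\Omega(\la)$. Then $w-\la^{2-d}w_\infty$ is a section of $\KK_2$ whose differential is proportional to $dz$. So it equals $C(\la)z^n$ for a scalar function $C$ that is meromorphic at infinity. Absorb the polynomial part of $C$ into $w$, and the part that is $O(\la^{-N-2})$ into $w_\infty$. What remains has the form \eqref{model}. Its coefficients are real, because they are determined by $z$ and $w$.

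Thus $(z,w)$ maps $\tM$ to $\YY$. Evaluation at $\la=i$ shows that the map is an injective immersion avoiding $0$. The differentials of the normal pairs identify $\NN$ with the bundle $T_x^\C\tM/\DD_\la\cong\OO(1)^2$. By Lemma~\ref{lem:model} the image consists of regular points, so it is open in $\YY$.

We have $z\circ\gamma=\alpha_1z$ and $w\circ\gamma=\alpha_1^nw+c(\la)z^n$, where $\alpha_1$ is real and $c$ is a polynomial. By \eqref{model}, $cz^n=O(\la^{2-d})$, which forces $c=0$. Hence $\gamma^2$ acts as $\delta_a$ with $a=\alpha_1^2$. The image has compact quotient, so it is also closed in $\YY\setminus0$. It is therefore a connected component, and we are in case (B).

Conversely, consider a manifold of type (A) or (B). It is compact. In case (B), the map $(z(i),w(i))\colon\YY'\to\C^2$ is a local biholomorphism commuting with all the $\delta_s$. Its fibres are discrete, so it avoids the origin. By compactness of the quotient it is a covering of $\C^2\setminus0$, hence a diffeomorphism. This identifies the Hopf surface.

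Suppose some bicharacteristic is bounded, and hence complete. It annihilates $\DD_t$ for some $t\in\RP$. Let $q$ be the pair $(z,w)$ if $t$ is finite, and the normal pair at infinity otherwise. The bicharacteristic lies on the graph of $d(\eta\cdot q(t))$ for some $\eta\in\R^2\setminus0$. By equivariance the norm of this form tends to infinity with $\rho$. So $\rho$ is bounded along the geodesic.

Choose $\tilde\eta$ independent of $\eta$ and put $f=\tilde\eta\cdot q'(t)$, the derivative being taken in a local parameter at $t$. For the hyper-para-K\"ahler metric $\rho g$, pointwise linear algebra gives
\[
\langle dz,dz'\rangle=\langle dw,dw'\rangle=0,\qquad \langle dz,dw'\rangle=-\langle dw,dz'\rangle=\mathrm{const}\neq0,
\]
where $z,w$ now denote the components of $q$. Hence $df/ds=c\rho$ along the geodesic, where $s$ is the affine parameter of $g$ and $c\ne0$. Since $f$ is bounded there, $\int_\R\rho\,ds<\infty$. So $\rho$, and with it $f$, tends to zero along sequences $s\to+\infty$ and $s\to-\infty$. This contradicts the strict monotonicity of $f$. By Lemma~\ref{lem:dyn}, every null geodesic is incomplete.
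\hfill$\Box$

\medskip
Corollary~\ref{cor} follows from Proposition~\ref{prop:hopf}, Lemma~\ref{lem:dyn} and Theorem~\ref{main}.

\section{Examples and holonomy}\label{sec:examples}

\noindent
{\em Proof of Theorem \ref{examples}.}
Extend $L$ to $V_{N+4}$ so that it stays positive on nonzero squares. For this it suffices to take the two new even moments large, one after the other. Put
\[
F(z)=\frac{L(z^{n+1})}{n+1},\qquad z=\sum_{j=0}^dz_jt^j,\qquad m_j=\frac{\partial F}{\partial z_j}=L(t^jz^n).
\]
Since $n$ is odd, $F$ is positive and its Hessian $e\mapsto nL(z^{n-1}e^2)$ is positive definite for $z\neq0$. In particular every point of $\YY\setminus0$ is regular. By \eqref{constraints}, $\YY$ consists of the unique minima of $F$ on the cosets of $V_{d-4}$. So it is homeomorphic to $V_d/V_{d-4}=\R^4$, and $\YY\setminus0$ is connected and simply connected.

To find the holonomy we use the second heavenly form, as presented in \cite{DM}. If a pair of twistor functions with area form $\Omega$ has the expansions
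\[
u+y\mu-\Theta_x\mu^2+\cdots,\qquad v-x\mu-\Theta_y\mu^2+\cdots,
\]
then $\Theta(u,v,x,y)$ is Pleba\'nski's second potential. The fields $\partial_x,\partial_y$ are parallel along the leaves $u,v=\mathrm{const}$. In this frame the curvature spinor consists of the fourth derivatives of $\Theta$ in $x$ and $y$.

Take $\mu=1/\la$ and the pair $\bigl(\la^{d-2}(Cz^n-w),\,-\la^{-d}z\bigr)$, with $C$ formed from the extended functional. Then
\[
u=m_{d-3},\quad v=-z_d,\quad x=z_{d-1},\quad y=m_{d-2},\quad \Theta_x=-m_{d-1},\quad \Theta_y=z_{d-2}.
\]
The leaf $u=v=0$ is the punctured $(x,y)$-plane. On it, up to a constant,
\[
\Theta(x,y)=\max\{\,yz_{d-2}-F(z):\ z_d=0,\ z_{d-1}=x\,\}.
\]
Strict convexity of $F$ gives $\Theta_{xx}<0<\Theta_{yy}$. Moreover $\Theta(sx,s^ny)=s^{n+1}\Theta(x,y)$ for $s>0$.

A proper connected subgroup of $SL(2,\R)$ preserves a line in $\C^2$. If the holonomy group were such a subgroup, there would be a constant complex direction $\partial=b_1\partial_x+b_2\partial_y$ on our leaf whose double contraction with the curvature spinor vanishes. That is,
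\[
\partial^2\Theta=b_1^2\Theta_{xx}+2b_1b_2\Theta_{xy}+b_2^2\Theta_{yy}
\]
would be an affine function. Its three terms have weights $n-1$, $0$ and $1-n$, while affine functions involve only the weights $0$, $1$ and $n$. Since $n\ge3$, this forces $b_1=b_2=0$. So the holonomy group is $SL(2,\R)$.

Finally, an isomorphism between two of the quotients lifts to a map that commutes with $\delta_a$ and preserves $\KK_1$ and $\KK_2$. So $d=-\deg\KK_1$ is the same for both. The map has the form $\tilde z=bz$, $\tilde w=b'w+c(\la)z^n$, with nonzero constants $b,b'$ and a polynomial $c$. Substituting in \eqref{model} gives
\[
b'C-b^n\tilde C+c=O(\la^{-N-2}).
\]
Hence $c=0$ and $\tilde L$ is proportional to $L$. The admissible functionals form a nonempty open cone in $V_N^*$, since integration over an interval is one of them. This gives families of dimension $N$.
\hfill$\Box$

\begin{remark}
For $d=3$ these structures come from polynomial solutions of the general heavenly equation. Fix distinct real numbers $\la_1,\dots,\la_4$, let $\Pi(t)=\prod_i(t-\la_i)$, and use $x^i=z(\la_i)$ as coordinates on $\YY=V_3$. Put
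\[
\Phi(x^1,\dots,x^4)=\frac1{n+1}\,L\bigl([z^{n+1}/\Pi]_+\bigr),
\]
where $[\,\cdot\,]_+$ is the polynomial part. Then $\Phi_i=w(\la_i)/\Pi'(\la_i)$. For $i\ne j$,
\[
(\la_i-\la_j)\Phi_{ij}=\frac{\phi_i-\phi_j}{\Pi'(\la_i)\Pi'(\la_j)},\qquad \phi_i=nL\Bigl(\frac{z^{n-1}\Pi}{t-\la_i}\Bigr),
\]
for any extension of $L$. The three-term identity for the differences $\phi_i-\phi_j$ gives
\[
(\la_1-\la_3)(\la_2-\la_4)\Phi_{13}\Phi_{24}=(\la_1-\la_2)(\la_3-\la_4)\Phi_{12}\Phi_{34}+(\la_1-\la_4)(\la_2-\la_3)\Phi_{14}\Phi_{23}.
\]
This is the general heavenly equation. By \cite[Theorem 2]{KS}, the pair $(\Phi_1,\Phi_2)$ solves its two-component extension.
\end{remark}

\end{document}
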